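# Quantum Microwave Radiometry below the Decoherence Noise Floor of a Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit can sense thermal microwave photons through the dephasing they induce, but its own dephasing acts as system noise. We introduce a radiometry protocol in which a cavity photon drives a quantum walk on an auxiliary counter. Its detection limit falls with the integration time as $T^{\alpha-1}$ instead of $T^{-1/2}$, with $\alpha\simeq 2\,\mathrm{arcsinh}(\kappa/\chi)/\ln(\chi/\gamma)$ for cavity linewidth $\kappa$, dispersive shift $\chi$, and weak qubit dephasing $\gamma$. We prove that no control of the qubit and counter lowers this leading term, and that no sequence of Ramsey or parity measurements reaches it. For a coherent qubit, we also find the exact maximum quantum efficiency, which rises from the Ramsey ceiling of $1/2$ toward unity.

---

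Since the work of Dicke [1], radiometers have been rated by one rule: the smallest detectable signal is proportional to the system noise and falls as the inverse square root of the integration time $T$. Wang *et al.* [2] lowered this noise below that of an ideal phase-preserving amplifier by reading the thermal population $\bar n$ of a cavity from the Ramsey fringes of a transmon. Their detector has two limitations of its own. First, qubit decoherence produces dark counts, which impose the $T^{-1/2}$ law and, through their drift, a floor near $\bar n\sim10^{-3}$. Second, its quantum efficiency cannot exceed $1/2$.

Several ways of separating photons from qubit noise are known. Dynamical decoupling exploits their different spectra [3]. Repeated parity measurements [4,5] exploit the persistence of a photon, and Dixit *et al.* [6] used them to suppress false positives exponentially. Cascaded four-wave-mixing counters record one photon on two qubits [7], and error-correcting codes can distinguish rare pulses from Markovian noise [8]. The ultimate limits under fast control are known when the signal is itself Markovian [9]. In that case, a weak signal parallel to the noise cannot be separated from it. A cavity photon is parallel to dephasing noise but lives for a finite time, and to our knowledge the best use of that time has not been determined.

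In this article, we determine it to leading order in weak decoherence. We give a protocol that improves on repeated parity measurements, and a matching bound on all protocols that control the qubit and a quantum memory. We then replace the efficiency ceiling of Ref. [2] by its exact optimum. All results are analytical and are derived in the Supplemental Material.

## Measurement setup

We consider the detector of Ref. [2], a cavity mode $b$ dispersively coupled to a qubit with Pauli operators $X$ and $Z$. In the rotating frame,

$$
\begin{aligned}
\dot\rho={}&-\tfrac{i\chi}{2}[b^\dagger b\,Z,\rho]+\kappa(\bar n+1)\mathcal D[b]\rho+\kappa\bar n\,\mathcal D[b^\dagger]\rho\\
&+\tfrac{\gamma}{2}\mathcal D[Z]\rho+\Gamma_\downarrow\mathcal D[\sigma_-]\rho+\Gamma_\uparrow\mathcal D[\sigma_+]\rho ,
\end{aligned}\tag{1}
$$

where $\mathcal D[A]\rho=A\rho A^\dagger-\{A^\dagger A,\rho\}/2$. We write $\Gamma_1=\Gamma_\downarrow+\Gamma_\uparrow$ and $\Gamma_2=\gamma+\Gamma_1/2$. The cavity starts in vacuum and is not driven. Its photon number $m$ is then a classical Markov chain, which rises at rate $\kappa\bar n(m+1)$ and falls at rate $\kappa(\bar n+1)m$, whatever is done to the qubit.

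As is customary in quantum metrology [10], we allow fast operations on the qubit and a noiseless register. A *protocol* is any finite sequence of instantaneous quantum channels on these two systems, followed at time $T$ by a yes–no measurement. This includes intermediate measurements, feedback, error correction and, as a limit, continuous drives.

Let $P(\bar n)$ be the probability of "yes." The *detection limit* $\bar n_{\min}(T)$ is the infimum of the populations for which some protocol achieves $P(\bar n)-P(0)\ge1/2$. An ideal photon counter would reach $\ln 2/\kappa T$.

For illustration, we use the parameters of Ref. [2]: $\chi/2\pi=3.1$ MHz, $\kappa/2\pi=0.83$ MHz, $1/\Gamma_1=71\ \mu$s, and $1/\Gamma_2=24\ \mu$s. That work attributes the measured dephasing to residual photons. Here we treat it as intrinsic, so that $\kappa/\chi=0.268$ and $\chi/\gamma\approx560$.

## Radiometry protocol

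Our register is a counter with positions $|j\rangle$ and shift operator $S|j\rangle=|j+1\rangle$. Using the eigenstates $|\pm\rangle$ of $X$, we arrange the joint states on a chain of sites $x$, with $|+,j\rangle$ at $x=2j$ and $|-,j\rangle$ at $x=2j+1$. The only gate needed is the conditional shift

$$
G=|+\rangle\langle+|\otimes 1+|-\rangle\langle-|\otimes S .
$$

The operator $Z$ connects sites $2j$ and $2j+1$, while $G^\dagger ZG$ connects $2j+1$ and $2j+2$. Applying $G$ and $G^\dagger$ alternately at intervals $\delta$ thus produces a split-step quantum walk [11] that is powered by the photon. As $\delta\to0$, its Hamiltonian becomes

$$
\frac{H_{\rm walk}}{\hbar}=\frac{m\chi}{4}\sum_x\big(|x+1\rangle\langle x|+|x\rangle\langle x+1|\big).\tag{2}
$$

In each cycle, we wait for a time $1/\kappa$, prepare site $0$, run the walk for a time $\tau$, and measure the site. A click is recorded if $x\ge k$. The protocol answers "yes" if any cycle clicks.

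The threshold $k$ separates two kinds of motion. One photon moves the walker ballistically, at up to $\chi/2$ sites per unit time. In an empty cavity, the walker moves only through qubit errors, one site per error. Define

$$
\sinh\lambda_+=\frac{\kappa+\Gamma_2}{\chi},\qquad \Lambda=\ln\frac{2\chi\cosh\lambda_+}{e\,\Gamma_2},
$$

and choose $\tau=2k/(\chi\cosh\lambda_+)$. The click probability of a photon present at the start of the walk and the dark-count probability then obey (Sec. I)

$$
p_{\rm ph}\ge\frac{e^{-2\lambda_+k}}{2\pi k\tanh\lambda_+}\,[1-o(1)],\qquad p_{\rm dc}\le e^{-\Lambda k}\tag{3}
$$

for large $k$. The first bound includes the decay of the photon during the walk.

Only upper bounds on the qubit decoherence rates enter Eq. (3). No dark-count rate has to be calibrated or subtracted, so a drift of these rates sets no floor.

## Detection limit

Raising $k$ logarithmically with $T$ keeps the whole run free of dark counts at a small cost in efficiency. Whenever $0<\alpha_+<1$, the walk achieves

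$$
\bar n_{\min}(T)=O\!\left(T^{\alpha_+-1}\ln^2T\right),\qquad \alpha_+=\frac{2\lambda_+}{\Lambda}.\tag{4}
$$

Conversely, let $0<\gamma\le\chi$, and define $\lambda_->0$ and $\alpha_-$ by

$$
\chi\sinh\lambda_-+\frac\gamma2\left(e^{2\lambda_-}-1\right)=\kappa,\qquad
\alpha_-=\frac{\lambda_-}{\lambda_-+1+\ln\!\big(\tfrac12+\sqrt{\chi/\gamma}\big)} .
$$

We prove in Secs. II and III that, over all protocols and register sizes,

$$
\bar n_{\min}(T)=\Omega\!\left(T^{\alpha-1}\right)\quad\text{for every }\alpha<\min(\alpha_-,1/2).\tag{5}
$$

The two exponents agree when decoherence is weak. As $\gamma\to0$ at fixed $\chi$, $\kappa$, and $\Gamma_1/\gamma$,

$$
\boxed{\;\alpha_\pm=\frac{2\,\mathrm{arcsinh}(\kappa/\chi)}{\ln(\chi/\gamma)+O(1)}\;}\tag{6}
$$

Equations (4)–(6) are our main result. Weak dephasing does not force the $T^{-1/2}$ law, but any nonzero dephasing forbids the ideal $T^{-1}$ law. For the parameters above, $\alpha_-=0.059$ and $\alpha_+=0.091$. The walk therefore reaches $T^{-0.909}$, and no protocol can pass $T^{-0.941}$.

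To compare with earlier methods, consider protocols made of *Ramsey shots*. Each shot prepares the qubit in any state, lets it evolve freely, and measures it in any way. Only classical data pass from one shot to the next. The states, durations, and measurements may be adaptive, and the final data processing is arbitrary. This class contains the protocol of Ref. [2] and repeated parity measurements with the hidden-Markov analysis of Ref. [6], even with perfect and instantaneous readout.

In Sec. IV, we show that the exponent of this class is at least $[c_{\rm R}-o(1)]/\ln(\chi/\gamma)$, where

$$
c_{\rm R}=\ln\!\left[1+\min_{\tau>0}\frac{e^{\kappa\tau}-1}{\sin^2(\chi\tau/2)}\right]>2\,\mathrm{arcsinh}\frac\kappa\chi .\tag{7}
$$

The inequality is strict for every $\kappa/\chi$. The separation also holds at the finite decoherence of our example, where no sequence of Ramsey shots can pass $T^{-0.901}$.

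| Protocol | $\chi\gg\kappa$ | $\kappa/\chi=0.268$ |
|---|---|---|
| Repeated parity ($\tau=\pi/\chi$) | $\ge\pi\kappa/\chi$ | $\ge0.84$ |
| Any Ramsey shots | $\ge2.76\,\kappa/\chi$ | $\ge0.69$ |
| Quantum walk (optimal) | $2\kappa/\chi$ | $0.53$ |

**Table I.** Coefficient $c$ in $\alpha\simeq c/\ln(\chi/\gamma)$ for weak decoherence. Smaller is better.

The origin of the gain is simple. A parity measurement needs a time $\pi/\chi$ to gain protection against one more error. The walk needs only $2/\chi$, so the photon has less time to escape.

## Quantum efficiency

We now set $\Gamma_2=0$ and consider protocols without dark counts, $P(0)=0$. Photons enter the empty cavity at rate $\kappa\bar n$, so the quantum efficiency is $\eta=P'(0)/\kappa T$. The Ramsey value found in Ref. [2] is $\chi^2/[2(\chi^2+\kappa^2)]$. This efficiency refers to white noise, whose photons arrive at unknown times. It should not be confused with the efficiency for a narrowband pulse [12].

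In Sec. V, we prove that the supremum over all such protocols and durations is

$$
\eta^*=1-\inf_\mu\iint\frac{\kappa^2\,d\mu(u)\,d\mu(v)}{\kappa^2+(u-v)^2},\tag{8}
$$

where $\mu$ runs over probability distributions with $\int u^2d\mu\le\chi^2/4$. A constant drive on the qubit and register suffices to approach this value. The drive spreads the response to a photon over the frequencies in $\mu$, which prevents the state from returning to its initial value.

The Ramsey protocol corresponds to two equal weights at $\pm\chi/2$. It is optimal if and only if $\chi\le\kappa/\sqrt2$. In the strong dispersive regime,

$$
1-\eta^*\sim\frac{6\pi}{5\sqrt5}\,\frac\kappa\chi\qquad(\chi/\kappa\to\infty).\tag{9}
$$

A Gaussian $\mu$ gives $\eta=1-\sqrt\pi\,(\kappa/\chi)\,e^{\kappa^2/\chi^2}\mathrm{erfc}(\kappa/\chi)$. For the cavity of Ref. [2], this is $0.64$, compared with $0.47$ for an ideal Ramsey sequence.

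## Perspectives

These results concern the noise of the detector itself. Real background photons, such as the thermal leakage and cable noise of Ref. [2], are counted like signal photons and restore the $T^{-1/2}$ law once they dominate. The protocol is therefore suited to very cold inputs, such as well-shielded resonators and dark-matter cavities.

We have assumed an ideal register and ideal gates. The comparison in Table I concerns exponents, and we have not optimized the prefactors at any particular $T$. Detectors that drive the cavity or extract its photon lie outside Eq. (1). These include the four-wave-mixing counters of Ref. [7], whose measured sensitivity we do not claim to exceed. Two questions remain open: the exact exponent between $\alpha_-$ and $\alpha_+$ at finite $\gamma$, and the effect of a noisy counter.

---

# Supplemental Material

Throughout, $r=\gamma/2$. The letter $K$ denotes constants that may depend on the rates and on the chosen exponents, but not on $T$, $k$, or the protocol.

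## I. Performance of the Quantum Walk

### Dark counts

In an empty cavity, the Heisenberg generator maps $X$ to $-\Gamma_2X$ and leaves the counter unchanged. The site populations therefore obey a closed rate equation. Between gates, the walker hops at rate $\Gamma_2/2$ across the bond that is currently active.

As $\delta\to0$, this becomes a classical random walk with rate $\Gamma_2/4$ in each direction. Reaching $x\ge k$ requires at least $k$ upward steps, whose number is Poisson distributed. Hence

$$
p_{\rm dc}\le\frac{(\Gamma_2\tau/4)^k}{k!}\le\left(\frac{e\,\Gamma_2}{2\chi\cosh\lambda_+}\right)^k=e^{-\Lambda k}.
$$

### Photon counts

We keep only those histories in which $m=1$ throughout the walk and the qubit makes no jump. The first condition has probability $e^{-\kappa(1+3\bar n)\tau}$.

The no-jump Hamiltonian is $\tilde\chi Z/2-i(\gamma+\Gamma_1)/4$, with $\tilde\chi=\chi-i(\Gamma_\downarrow-\Gamma_\uparrow)/2$. By the Trotter formula, the amplitude on site $k$ tends to

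$$
e^{-(\gamma+\Gamma_1)\tau/4}(-i)^kJ_k(\tilde\chi\tau/2).
$$

All zeros of $J_k$ are real, so its product expansion gives $|J_k(z)|\ge|J_k(\mathrm{Re}\,z)|$. For $3\kappa\bar n\le\gamma/2$, we obtain

$$
p_{\rm ph}\ge e^{-(\kappa+\Gamma_2)\tau}J_k(\chi\tau/2)^2=e^{-2k\tanh\lambda_+}J_k(k\,\mathrm{sech}\,\lambda_+)^2 .
$$

Debye's formula [13],

$$
J_k(k\,\mathrm{sech}\,\lambda)\sim \frac{e^{k(\tanh\lambda-\lambda)}}{\sqrt{2\pi k\tanh\lambda}},
$$

now yields Eq. (3). For each $k$, a sufficiently small $\delta>0$ reproduces both bounds within a factor of two. The number of gates, and hence the counter, is then finite.

### Repeated cycles

Choose $k=\lceil\ln(\chi T)/\Lambda\rceil$. There are $N_c=\Theta(T/k)$ cycles, so $P(0)\le2N_ce^{-\Lambda k}=O(1/k)$.

Suppose that a cycle begins with an empty cavity. After the wait, the cavity is thermal with mean $\bar n(1-e^{-1})$. For $\bar n\le0.1$, it holds exactly one photon with probability at least $\bar n/2$. Whatever happened earlier, this cycle clicks with probability at least $q=\bar n\,e^{-2\lambda_+k}/(Kk)$.

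Each cycle begins with a nonempty cavity with probability at most $\bar n$. By Markov's inequality, at least half of the cycles begin empty, except with probability $2\bar n$. Therefore

$$
1-P(\bar n)\le2\bar n+(1-q)^{N_c/2}.
$$

Taking $\bar n$ to be a large multiple of $k^2e^{2\lambda_+k}/T$, which tends to zero, proves Eq. (4).

## II. From Dark Counts to the Detection Limit

Fix a protocol and a time $t$. Let $\rho_t$ be the state of the qubit and register without photons. Let $\rho_t^{(\tau)}$ be their state when one photon is present during $[t-\tau,t]$, and define

$$
\sigma_t=\int_0^t\kappa e^{-\kappa\tau}\rho_t^{(\tau)}\,d\tau .
$$

Suppose that, for some $0<\alpha<1/2$, a class of protocols satisfies

$$
\mathrm{Tr}(Q\sigma_t)\le K\,[\mathrm{Tr}(Q\rho_t)]^\alpha\tag{S1}
$$

for all times $t$ and projectors $Q$. Suppose also that this remains true when a prescribed time-dependent $Z$ rotation is added to the evolution. We show that the detection limit of this class is $\Omega(T^{\alpha-1})$.

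### Independent photons

Replace the thermal chain by one with upward rate $\kappa\bar n$ and downward rate $\kappa m$. The two chains can be coupled so that they separate at rate $2\kappa\bar nm$. Since $\langle m\rangle\le\bar n$, the replacement changes $P(\bar n)$ by at most $2\kappa\bar n^2T$.

In the new chain, photons form a Poisson process $\Pi$ with arrival rate $\kappa\bar n$ and independent exponential lifetimes. Let $P_\Pi$ be the probability of "yes" for a given realization, and let $\tilde P=\mathbb E P_\Pi$. The perturbation formula for Poisson processes [14] gives

$$
\frac{d\tilde P}{d\bar n}=\int_0^T\!\kappa\,dt_0\int_0^\infty\!\kappa e^{-\kappa\tau}d\tau\;\mathbb E\big[P_{\Pi\cup(t_0,\tau)}-P_\Pi\big].\tag{S2}
$$

Conditioned on $\Pi$, the background photons are a prescribed $Z$ rotation, which we include in the reference evolution $\rho_t$.

Let $M_t$ be the final measurement operator evolved backward to time $t$ under this evolution, and let $C_t=i[Z,M_t]$. Since $0\le M_t\le1$, we have $\|C_t\|\le1$. While the added photon is present, $\mathrm{Tr}(M_t\rho)$ changes at the rate $(\chi/2)\mathrm{Tr}(C_t\rho)$. Averaging over its arrival time and lifetime gives

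$$
\frac{d\tilde P}{d\bar n}=\frac\chi2\,\mathbb E\int_0^T\mathrm{Tr}(C_t\sigma_t)\,dt.\tag{S3}
$$

### Dephasing budget

Between operations, with $L$ running over the qubit jump operators,

$$
\frac{d}{dt}\mathrm{Tr}(\rho_tM_t^2)=\sum_L\mathrm{Tr}\big(\rho_t[L,M_t]^\dagger[L,M_t]\big)\ge rV_t,\qquad V_t=\mathrm{Tr}(\rho_tC_t^2).
$$

At an instantaneous channel, $\mathrm{Tr}(\rho_tM_t^2)$ cannot decrease, by the Kadison–Schwarz inequality. This quantity lies between $0$ and $1$, so $\int_0^TV_t\,dt\le1/r$.

Now apply Eq. (S1) to the spectral projector $Q_y$ on which $|C_t|>y$. Since $\mathrm{Tr}(Q_y\rho_t)\le V_t/y^2$,

$$
\mathrm{Tr}(C_t\sigma_t)\le\int_0^1\mathrm{Tr}(Q_y\sigma_t)\,dy\le\frac{KV_t^\alpha}{1-2\alpha}.
$$

Hölder's inequality gives $\int_0^TV_t^\alpha dt\le r^{-\alpha}T^{1-\alpha}$. Integrating Eq. (S3) over the population, we find

$$
P(\bar n)-P(0)\le K\bar n\,T^{1-\alpha}+2\kappa\bar n^2T .
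$$

If $\bar n$ is at most a small multiple of $T^{\alpha-1}$, the right-hand side is below $1/2$ for large $T$. This proves the claim.

## III. Bound for Arbitrary Control

We now prove Eq. (S1) for all protocols and every $0<\alpha<\alpha_-$, which gives Eq. (5). The idea is that a photon can be imitated by a limited number of dephasing errors. The Chebyshev expansion used below is familiar from Hamiltonian simulation [15].

Qubit relaxation and background rotations are limits of sequences of instantaneous channels. Our constants do not depend on the number of channels, so we may treat both as part of the protocol.

### Sum over paths

Fix $t$, $\tau$, and $Q$, and write $p=\mathrm{Tr}(Q\rho_t)$ and $\theta=\chi\tau/2$. Purify the state at time $t-\tau$, and dilate all later operations to isometries. Dephasing applies $Z$ at a Poisson set of times $\omega\subset[t-\tau,t]$ with rate $r$. Let $N=|\omega|$.

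Inserting the eigenprojectors of $Z$ between operations expands the final vector over finitely many paths $z(t')=\pm1$. Let $v_z$ be the contribution of a path after applying $Q$, and let $\xi_z=\tau^{-1}\int z(t')\,dt'\in[-1,1]$. For a function $h$ on $[-1,1]$, define

$$
g_\omega[h]=\sum_zv_z\,h(\xi_z)\prod_{t'\in\omega}z(t').
$$

Then $p=\mathbb E\|g_\omega[1]\|^2$ and $\mathrm{Tr}(Q\rho_t^{(\tau)})=\mathbb E\|g_\omega[e^{-i\theta\xi}]\|^2$. We expand the photon factor in Chebyshev polynomials:

$$
e^{-i\theta\xi}=\sum_{j\ge0}a_jT_j(\xi),\qquad a_j=(2-\delta_{j0})(-i)^jJ_j(\theta).
$$

For any $\lambda>0$, the Bessel functions obey

$$
|J_j(\theta)|\le\frac{(\theta/2)^j}{j!},\qquad |J_j(\theta)|\le e^{\theta\sinh\lambda-\lambda j}.\tag{S4}
$$

The second bound is Cauchy's estimate for their generating function on the circle of radius $e^\lambda$.

Fix $0<\lambda<\lambda_-$ and an integer $k\ge1$. We split $g_\omega[e^{-i\theta\xi}]$ into a high-order part $g^>_\omega$, containing the terms with $j+N\ge k$, and a low-order part $g^<_\omega$.

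### High orders

For real $u$, the vector $g_\omega[e^{iu\xi}]$ results from a physical evolution with a different dispersive shift, so its norm is at most $1$.

Any continuously differentiable $h$ extends by reflection to a function of period $4$. By the Cauchy–Schwarz and Parseval relations, the moduli of its Fourier coefficients sum to at most $\|h\|_\infty+(2/\sqrt3)\|h'\|_\infty$. Since $\|T_j'\|_\infty=j^2$, we obtain $\|g_\omega[T_j]\|\le1+2j^2$.

The second bound in Eq. (S4) then gives $\|g_\omega^>\|\le Kk^2e^{\theta\sinh\lambda-\lambda(k-N)}$. Averaging over $N$,

$$
\mathbb E\|g^>_\omega\|^2\le Kk^4e^{-2\lambda k}\exp\!\big\{\tau[\chi\sinh\lambda+r(e^{2\lambda}-1)]\big\}.\tag{S5}
$$

### Low orders

Multiplying a path by $\xi_z$ is the same as inserting one more $Z$ at a uniformly random time. Thus $g_\omega[\xi^l]$ is the average of $g_{\omega\cup\{t_1,\dots,t_l\}}[1]$ over $l$ independent uniform times.

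The Mecke formula [14] states that, for $f\ge0$,

$$
\mathbb E f(\omega\cup\{t_1,\dots,t_l\})=(r\tau)^{-l}\,\mathbb E\big[N(N-1)\cdots(N-l+1)f(\omega)\big].
$$

Take $f(\omega)=\mathbf 1_{N<k}\|g_\omega[1]\|^2$. By convexity of the squared norm,

$$
\mathbb E\big[\mathbf 1_{N+l<k}\|g_\omega[\xi^l]\|^2\big]\le y^{2l}p,\qquad y=\sqrt{k/(r\tau)}.
$$

The moduli of the coefficients of $T_j$, weighted by $y^l$, sum to $|T_j(iy)|\le(1+2y)^j$. Minkowski's inequality and the first bound in Eq. (S4) therefore give

$$
\big(\mathbb E\|g_\omega^<\|^2\big)^{1/2}\le2\sqrt p\,\sum_{j<k}\frac{[\theta(1+2y)/2]^j}{j!}.
$$

For $\tau\le2k/\chi$, we have $\theta(1+2y)/2\le k\beta$, where $\beta=\frac12+\sqrt{\chi/\gamma}>1$. The sum is at most $(e\beta)^k$, so

$$
\mathbb E\|g^<_\omega\|^2\le4p\,(e\beta)^{2k}.\tag{S6}
$$

### Average over the photon age

We integrate Eqs. (S5) and (S6) against $\kappa e^{-\kappa\tau}$ for $\tau\le2k/\chi$. The first integral is bounded independently of its upper limit because $\lambda<\lambda_-$. Larger values of $\tau$ contribute at most $e^{-2k\kappa/\chi}\le e^{-2\lambda k}$. Hence, for every $k\ge1$,

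$$
\mathrm{Tr}(Q\sigma_t)\le Kk^4e^{-2\lambda k}+8p\,(e\beta)^{2k}.
$$

Choose $k=1+\lfloor\ln(1/p)/(2\lambda+2\ln e\beta)\rfloor$, or let $k\to\infty$ if $p=0$. The right-hand side is then at most

$$
K\,[1+\ln(1/p)]^4\,p^{\lambda/(\lambda+1+\ln\beta)}.
$$

Taking $\lambda$ sufficiently close to $\lambda_-$ proves Eq. (S1) for any $\alpha<\alpha_-$.

## IV. Bound for Ramsey Shots

During free evolution, relaxation and background rotations commute with dephasing and with the photon-induced rotation. We therefore absorb them in the measurement that ends each shot.

### One shot

Consider a shot of duration $\tau$. Let $\ell$ be the ratio of the outcome probabilities with and without a photon, and let $\mathbb E_0$ denote the average without it.

Dephasing has Kraus operators $\sqrt{1-w}\,1$ and $\sqrt w\,Z$, with $1-2w=e^{-\gamma\tau}$. A photon multiplies them by $e^{-i\theta Z}$, where $0\le\theta\le\chi\tau/2$, with equality if it is present throughout. The new Kraus operators are linear combinations of the old ones. The matrix of coefficients has squared Hilbert–Schmidt norm

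$$
2+\frac{4\sin^2\theta}{e^{2\gamma\tau}-1}\le2+\frac\chi\gamma=:R,
$$

where we used $\sin^2\theta\le\theta$. By the Cauchy–Schwarz inequality, $\ell\le R$ for any preparation and measurement.

Moreover, $F=\mathbb E_0\sqrt\ell$ is at least the root fidelity of the two states. These differ by the unitary $e^{-i\theta Z}$, so $F\ge|\cos\theta|$.

For $1<s<2$, the function $u^{2s}$ has a positive third derivative. On $[0,\sqrt R]$, it therefore lies below the parabola that is tangent to it at $u=F$ and meets it at $u=\sqrt R$. The leading coefficient of this parabola increases with $F$. It is thus at most its value at $F=1$,

$$
B=\frac{R^s-1-2s(\sqrt R-1)}{(\sqrt R-1)^2}>1.
$$

Setting $u=\sqrt\ell$ and using $\mathbb E_0\ell=1$, we obtain

$$
\mathbb E_0\ell^s\le F^{2s}+B(1-F^2)\le1+(B-1)\sin^2\theta.\tag{S7}
$$

### Many shots

Suppose that

$$
B-1<\min_{\tau>0}\frac{e^{s\kappa\tau}-1}{\sin^2(\chi\tau/2)}.\tag{S8}
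$$

By continuity, the same holds with some $\kappa_1<\kappa$ in place of $\kappa$. Every shot fully covered by the photon then has $\mathbb E_0\ell^s\le e^{s\kappa_1\tau}$.

Now let a photon be present during $[t-\tau,t]$, and regard $Q$ as a measurement that ends the shot in progress. The likelihood ratio $\mathcal L$ of the whole record is the product of those of the shots. The shots at the two ends of the interval contribute at most $R$ each.

Each interior shot has a duration $\tau_i$ chosen before it starts, so the product of the factors $\ell_i^se^{-s\kappa_1\tau_i}$ is a supermartingale. Thus $\mathbb E_0\mathcal L^s\le R^{2s}e^{s\kappa_1\tau}$, and Hölder's inequality gives

$$
\mathrm{Tr}(Q\rho_t^{(\tau)})\le R^2e^{\kappa_1\tau}\,[\mathrm{Tr}(Q\rho_t)]^{1-1/s}.
$$

Averaging over $\tau$ proves Eq. (S1) with $\alpha=1-1/s$. The detection limit of Ramsey shots is therefore $\Omega(T^{-1/s})$.

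For our example, $R\approx564$. With $s=1.11$, the left side of Eq. (S8) is $1.09$. The right side is $1.15$, attained near $\chi\tau=1.95$. This gives the exponent $-0.901$ quoted in the Main Text.

### Weak decoherence

Set $s=1+c/\ln R$ and let $\gamma\to0$. Then $B\to e^c$, and Eq. (S8) holds for every $c<c_{\rm R}$. Restricting the shots to $\tau=\pi/\chi$ gives the parity entry of Table I.

It remains to prove the inequality in Eq. (7). Put $\sinh\lambda=\kappa/\chi$. The logarithmic derivative of $\cos^2\theta+e^{2\lambda}\sin^2\theta$ is at most $2\sinh\lambda$, with equality only where $\tan\theta=e^{-\lambda}$. Hence

$$
1+(e^{2\lambda}-1)\sin^2(\chi\tau/2)<e^{\kappa\tau}\qquad\text{for all }\tau>0 .
$$

The minimum in Eq. (7) is attained at a finite positive $\tau$, so $c_{\rm R}>2\lambda$.

## V. Maximum Quantum Efficiency

Let $\hat\mu(\tau)=\int e^{-iu\tau}d\mu(u)$. The double integral in Eq. (8) equals

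$$
\mathcal E[\mu]=\int_0^\infty\kappa e^{-\kappa\tau}|\hat\mu(\tau)|^2d\tau .
$$

By Eq. (S2), $\eta$ is the click probability of a single photon, averaged over its arrival time and lifetime.

### Upper bound

Dilate the protocol to a unitary one with initial state $\psi$, and work in the interaction picture of the controls. Let $W(t)$ be the propagator with one photon always present. The unit vector $\phi(t)=W(t)^\dagger\psi$ moves at speed $\|\dot\phi\|=\chi/2$.

A photon present during $[t_0,t_1]$ leaves the state $W(t_1)W(t_0)^\dagger\psi$. Without dark counts, the click operator annihilates $\psi$. The click probability is therefore at most $1-|\langle\phi(t_1)|\phi(t_0)\rangle|^2$.

Extend $\phi$ by reflection to period $2T$, and write $\phi(t)=\sum_l\phi_le^{-iu_lt}$. By Parseval's relation, the weights $\|\phi_l\|^2$ at the points $u_l$ form a probability distribution $\mu$ with second moment $\chi^2/4$. Averaging over a period,

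$$
\overline{|\langle\phi(t)|\phi(t+\tau)\rangle|^2}\ge\Big|\overline{\langle\phi(t)|\phi(t+\tau)\rangle}\Big|^2=|\hat\mu(\tau)|^2 .
$$

The two halves of the period are mirror images, and photons that outlast the run have weight at most $1/\kappa T$. Thus $\eta\le1-\mathcal E[\mu]+1/\kappa T$.

Running many copies of the protocol in succession, with fresh registers, creates no dark counts and does not lower $\eta$. The last term can therefore be made arbitrarily small, which gives $\eta\le\eta^*$.

### Attainability

Translating $\mu$ does not change $\mathcal E$, and dilating it does not increase $\mathcal E$. The kernel is bounded and continuous, so it suffices to consider finitely supported $\mu$ with mean zero and variance $\chi^2/4$.

Let $H$ be diagonal with the support points $u_l$ as eigenvalues, and let $\psi$ have components $\sqrt{\mu_l}$. Then $H\psi=(\chi/2)\psi^\perp$ for a unit vector $\psi^\perp$ orthogonal to $\psi$. Embed this space in that of the qubit and register, with $\psi=|+,0\rangle$ and $\psi^\perp=|-,0\rangle$, and extend $H$ by zero.

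We prepare $\psi$, apply the constant drive $H_c=H-\chi Z/2$, and finally record a click if the state is orthogonal to $\psi$. Since $H_c\psi=0$, there are no dark counts. A photon turns the Hamiltonian into $H$, and after it leaves, $H_c$ preserves the overlap with $\psi$. A photon of lifetime $\tau$ therefore clicks with probability $1-|\hat\mu(\tau)|^2$. As $T\to\infty$, $\eta\to1-\mathcal E[\mu]$, which completes the proof of Eq. (8).

### Range of Ramsey optimality

Set $\kappa=1$ and $a=\chi/2$. Let $\mu_0$ have equal weights at $\pm a$, and let $U(u)=\int d\mu_0(v)/[1+(u-v)^2]$. Direct expansion gives

$$
U(u)-U(a)+\frac{u^2-a^2}{(1+4a^2)^2}=\frac{(u^2-a^2)^2\,[u^2+(1-8a^2)(1+a^2)]}{(1+4a^2)^2\,[1+(u-a)^2]\,[1+(u+a)^2]}.\tag{S9}
$$

If $a^2\le1/8$, the right side is nonnegative, so $\int U\,d\mu\ge U(a)$ for every admissible $\mu$. The kernel is positive definite, and hence

$$
\mathcal E[\mu]\ge\mathcal E[\mu_0]+2\int U\,d(\mu-\mu_0)\ge\mathcal E[\mu_0].
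$$

If $a^2>1/8$, move a small weight $w$ to the origin and push the outer points outward to preserve the variance. To first order, $\mathcal E$ changes by $2w$ times the value of Eq. (S9) at $u=0$, which is negative. The Ramsey protocol is thus optimal exactly when $\chi\le\kappa/\sqrt2$.

### Strong dispersive limit

Rescale frequencies so that $\chi/2=1$, and let $\kappa\to0$. We have $\mathcal E[\mu]=\pi\kappa\|\mu*f_\kappa\|_2^2$, where $f_\kappa$ is the Cauchy density of half-width $\kappa/2$.

Among probability densities with second moment at most $1$, the minimum squared $L^2$ norm is $3/(5\sqrt5)$, attained by the parabolic density of Epanechnikov [16]. Convolution does not increase this norm, so $\inf\mathcal E\le3\pi\kappa/(5\sqrt5)$.

Conversely, any sequence of near-minimizers is tight, and its convolutions with $f_\kappa$ are bounded in $L^2$. A subsequence therefore converges weakly to a probability density with second moment at most $1$. Weak lower semicontinuity of the norm gives $\liminf\mathcal E/\pi\kappa\ge3/(5\sqrt5)$. Restoring units yields Eq. (9).

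## References

1. R. H. Dicke, Rev. Sci. Instrum. **17**, 268 (1946).
2. Z. Wang, M. Xu, X. Han, W. Fu, S. Puri, S. M. Girvin, H. X. Tang, S. Shankar, and M. H. Devoret, "Quantum microwave radiometry with a superconducting qubit," arXiv:1909.12295.
3. J. Atalaya, A. Opremcak, A. Nersisyan, K. Lee, and A. N. Korotkov, "Measurement of small photon numbers in circuit QED resonators," arXiv:2310.16312.
4. L. Sun *et al.*, Nature **511**, 444 (2014).
5. H. Zheng, M. Silveri, R. T. Brierley, S. M. Girvin, and K. W. Lehnert, arXiv:1607.02529.
6. A. V. Dixit *et al.*, "Searching for dark matter with a superconducting qubit," Phys. Rev. Lett. **126**, 141302 (2021).
7. A. S. May *et al.*, "Noise mitigation in microwave photon counting by cascaded quantum measurements," arXiv:2502.14804.
8. R. Ott, T. V. Zache, S. Choi, A. M. Kaufman, and H. Pichler, "Rare-event quantum sensing using logical qubits," arXiv:2601.04313.
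9. J. W. Gardner, S. A. Haine, J. J. Hope, Y. Chen, and T. Gefen, "Lindblad estimation with fast and precise quantum control," arXiv:2501.03364.
10. P. Sekatski, M. Skotiniotis, J. Kołodyński, and W. Dür, Quantum **1**, 27 (2017).
11. T. Kitagawa, M. S. Rudner, E. Berg, and E. Demler, Phys. Rev. A **82**, 033429 (2010).
12. S. Kono, K. Koshino, Y. Tabuchi, A. Noguchi, and Y. Nakamura, Nat. Phys. **14**, 546 (2018).
13. *NIST Digital Library of Mathematical Functions*, Sec. 10.19(ii).
14. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 4 and 19.
15. H. Tal-Ezer and R. Kosloff, J. Chem. Phys. **81**, 3967 (1984); G. H. Low and I. L. Chuang, Phys. Rev. Lett. **118**, 010501 (2017).
16. V. A. Epanechnikov, Theory Probab. Appl. **14**, 153 (1969).
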